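\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Wsg}{W^{\mathrm{sg}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Welfare Theorems for Supply-Side Competition\\ in Recommender Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recommender system that shows each user their favorite content rewards producers for ranking first, regardless of how much value they create. We ask how well the resulting competition serves users. We work in the model of Jagadeesan, Garg, and Steinhardt, where $P$ producers choose content vectors $p$ at cost $\|p\|^\beta$, and where the welfare of specialized equilibria was left open. We prove that for arbitrary users, in any dimension and for any norm, every Nash or correlated equilibrium attains a fraction $e^{-1}(3\beta P)^{-1/P}$ of the \emph{Nash social welfare} that a planner could attain with as many goods and the same expenditure. An analogous bound protects groups of users. The limiting constant $1/e$ is tight, and no other recommendation or payment rule guarantees a larger one at symmetric equilibria.

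We then show that generic markets \emph{saturate}: the number of producers with positive profit is bounded independently of how many producers and users there are. Past this bound, symmetric equilibria have exactly zero profit even when producers specialize, and the welfare guarantee improves to a tight $e^{-1/\beta}$ against a planner with unlimited goods. Finally, we show that the market specializes exactly when a planner who cannot coordinate producers would want it to. With two producers, specialization can enrich producers at an unbounded cost to users. In a saturated market, the gains go to users.
\end{abstract}

\section{Introduction}

The content on a digital platform is made by producers who want to be recommended. Their incentives are only loosely tied to the interests of users. A producer earns the same from a user who barely prefers its content as from one who prefers it by a wide margin, and the cost of content that loses the competition is wasted. A platform that serves each user as well as possible from the existing catalog could therefore end up with a poor catalog.

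Jagadeesan, Garg, and Steinhardt \cite{JGS23} introduced a model in which to study these effects. There are $N$ users and $P$ producers. Users and goods are nonnegative vectors, each user receives the good with the largest inner product, and a producer earns its number of users minus a cost $\|p\|^\beta$. They found a threshold $\beta^*$ above which producers must \emph{specialize} into different genres, and they showed that specialization can create positive profit. They left open how the welfare of users relates to that of producers, and in particular whether producers' gains from specialization come at the expense of users. This leads to the questions:
\begin{quote}
\textit{How far is equilibrium content from the best content that could be made? Does specialization protect producers' profits as the market grows? Who benefits from it?}
\end{quote}
The obstacle is that specialized equilibria are complicated mixed strategies, with explicit forms known only in special cases such as two populations of users. Our results do not require solving for an equilibrium. They cover general configurations of users, and asymmetric as well as symmetric equilibria.

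\paragraph{A welfare theorem for arbitrary markets.}
We measure user welfare by the Nash social welfare $W$, the geometric mean of users' values. Let $\OPT(P,B)$ be the best welfare achievable with $P$ goods of total cost $B$. Our main result (Theorem~\ref{thm:main}) is that every correlated equilibrium in which producers spend $B$ satisfies
\[
\frac1e\,(3\beta P)^{-1/P}\cdot\OPT(P,B)\;\le\;W\;\le\;\OPT(P,B).
\]
The factor on the left does not depend on the users, the dimension, or the norm, and it tends to $1/e$ as $P\to\infty$. Thus a planner who leaves producers their total profit can improve user welfare by little more than a factor of $e$. The same holds for a large group of users that leaves with its proportional share of producers and expenditure. The constant $1/e$ is tight for every $\beta$, and it cannot be improved by any platform policy under which producers randomize independently and identically (Theorem~\ref{thm:tight}).

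\paragraph{Saturation with finitely many producers.}
The analysis in \cite{JGS23} recovers perfect competition as $P\to\infty$ through the bound $N/P$ on each producer's profit. That bound allows producers to keep almost all of the revenue between them. We show that, for generic users, at most $P_0$ producers earn a positive profit in any Nash equilibrium, where $P_0$ depends only on $\beta$ and on how far apart the users are (Theorem~\ref{thm:saturation}). Symmetric equilibria with $P>P_0$ have exactly zero profit, whether or not they are specialized. In these markets, users obtain a fraction $e^{-1/\beta}$ of what a planner could achieve by spending the entire revenue on any number of goods. This constant is also tight (Theorem~\ref{thm:saturated}).

\paragraph{Who benefits from specialization.}
The threshold $\beta^*$ turns out to have an exact welfare meaning. For every $P$, it is the point at which a planner who must give all producers the same mixed strategy begins to use more than one genre (Theorem~\ref{thm:threshold}). The division of the gains depends on the number of producers. With two producers, specialization can let producers keep almost all revenue while user welfare falls by a factor $\beta^{1/2-o(1)}$. In a saturated market, users obtain the planner's gain from variety up to a factor $e^{1/\beta}$, and producers obtain nothing at a symmetric equilibrium (Corollary~\ref{cor:gains}).

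\paragraph{Technical tools.} Two arguments drive these results.
\begin{enumerate}
\item The usual way to bound the price of anarchy is to let a player imitate one part of the optimal solution. That gives nothing here when profits are high. We instead let a producer \emph{blend all of the planner's goods}, with random weights taken from an equilibrium of the multiplayer Colonel Blotto game. The producers' profit and expenditure then add up to the known total revenue, so neither has to be determined (Lemma~\ref{lem:blend}).
\item To prove saturation, we condition on the event that all goods have nearly the lowest possible quality. This event may be very unlikely, but each profitable producer must collect a fixed share of the revenue generated on it. Only boundedly many producers can do so.
\end{enumerate}

\subsection{Related Work}

\paragraph{Welfare under competing content producers.}
The welfare result in \cite{JGS23} is that a single-genre equilibrium, when one exists, uses the genre with the highest Nash social welfare. It does not compare that equilibrium with specialized outcomes, and it does not apply above $\beta^*$. The closest price of anarchy bound is due to Yao et al.\ \cite{YLNWX23}. In a model without production costs, they prove a bound of $2$ or better for the sum of user utilities when producers are paid in proportion to user engagement. They also show that the price of anarchy in their model is unbounded when producers are paid for exposure and each user sees one item. Those are the rules that we study. Our positive result differs because all producers share a convex production technology and because welfare is measured by the geometric mean.

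Other work obtains welfare guarantees for facility location on a line \cite{BGRT19}, or changes the platform's rules through mediators \cite{BT18}, rewards \cite{YLS23}, or learning algorithms \cite{HJJS23}. Golrezaei, Hajiaghayi, and Shin \cite{GHS26} optimize over rank-based policies when content is a scalar quality, and find that showing the best item maximizes user welfare. Hron et al.\ \cite{HKJKD23} study equilibria with unit-norm content and softmax recommendations.

\paragraph{Contests and Blotto games.}
With a single genre, the game is an all-pay auction \cite{BKV96}. With orthogonal users, it is related to Myerson's model of electoral competition \cite{M93} and to the multiplayer Colonel Blotto game. Boix-Adser\`a, Edelman, and Jayanti \cite{BEJ21} constructed Blotto equilibria from a Dirichlet distribution. Our tight example adapts their construction. Our main proof uses their distribution in a different role, as a deviation in markets that have no Blotto structure.

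\paragraph{Price of anarchy and proportional fairness.}
Randomized deviations are a standard tool in smoothness arguments \cite{R15,ST13}, and the proof of Theorem~\ref{thm:saturated}(a) is of this standard kind once zero profit is known. Br\^anzei, Gkatzelis, and Mehta \cite{BGM17} bound the price of anarchy for Nash social welfare in fair division, where the recipients are themselves the strategic agents. Our guarantees for groups are modeled on the core in participatory budgeting \cite{FGM16} and on stable lotteries in committee selection \cite{CJMW20}.

\section{Model and Preliminaries}\label{sec:model}

We use the model of \cite{JGS23}; references to results in that paper follow its arXiv numbering. All logarithms are natural.

\paragraph{Users and producers.}
A \emph{market} consists of users $u_1,\dots,u_N\in\bR^D_{\ge0}\setminus\{0\}$, a norm $\|\cdot\|$ on $\bR^D$, and an exponent $\beta\ge1$. Each of $P\ge2$ producers chooses a good $p_j\in\bR^D_{\ge0}$ and pays $\|p_j\|^\beta$. The \emph{genre} of a nonzero good is its direction. User $i$ is recommended a good that maximizes $\ip{u_i}{p_j}$, with ties broken uniformly, and obtains the value
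\[
M_i:=\max_{j}\ip{u_i}{p_j}.
\]
A producer's revenue is the number of users it wins, and its profit is revenue minus cost.

\paragraph{Outcomes.}
An \emph{outcome} is a joint distribution of $(p_1,\dots,p_P)$ whose \emph{expenditure} $B:=\sum_j\E\|p_j\|^\beta$ is finite. We write $\pi_j$ for the expected profit of producer $j$ and $\Pi:=\sum_j\pi_j$. Total revenue is always $N$, so
\begin{equation}\label{eq:accounting}
\Pi+B=N.
\end{equation}
An outcome is \emph{i.i.d.}\ if the goods are independent and identically distributed.

\subsection{Equilibrium concepts}

An outcome is a \emph{coarse correlated equilibrium} if no producer gains by switching to a fixed good. It is a \emph{correlated equilibrium} if no producer gains by replacing $p_j$ with a measurable function of $p_j$. A \emph{Nash equilibrium} is a correlated equilibrium with independent goods, and a \emph{symmetric equilibrium} is an i.i.d.\ one. A symmetric equilibrium always exists \cite[Proposition 2]{JGS23}. The zero good is free, so every equilibrium has $\pi_j\ge0$ and $B\le N$. In a Nash equilibrium, $p_j$ is almost surely a best response.

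\subsection{User welfare and the planner's benchmark}

For a nonempty group $C\subseteq[N]$ of users, the Nash social welfare of an outcome is
\[
W_C:=\exp\Big(\frac1{|C|}\sum_{i\in C}\E\log M_i\Big).
\]
A \emph{menu} is a list of goods $q_1,\dots,q_m$. Its cost is $\sum_l\|q_l\|^\beta$, and it gives user $i$ the value $T_i:=\max_l\ip{u_i}{q_l}$. The planner's benchmark is
\[
\OPT_C(m,B):=\max\Big\{\Big(\prod_{i\in C}T_i\Big)^{1/|C|}\ :\ \text{menus of $m$ goods with cost at most $B$}\Big\}.
\]
We drop the subscript when $C=[N]$. More than $N$ goods are never useful, and we write $m=\infty$ when the number of goods is unrestricted. By scaling, $\OPT_C(m,B)=B^{1/\beta}\OPT_C(m,1)$. The planner does not gain from randomizing, because Jensen's inequality gives, for every outcome,
\begin{equation}\label{eq:upper}
\log W\le\log\OPT(P,1)+\frac1\beta\,\E\log\sum_j\|p_j\|^\beta\le\log\OPT(P,B).
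\end{equation}

\subsection{Warmup: markets without specialization}\label{sec:warmup}

Let $p^*$ maximize $\prod_i\ip{u_i}{p}$ over nonnegative unit vectors. The values $\ip{u_i}{p^*}$ are positive, and they are unique by strict concavity of the logarithm. Let $\mu^*$ be the distribution of $\rho p^*$, where $\Prob[\rho\le t]=(t^\beta/N)^{1/(P-1)}$ for $0\le t\le N^{1/\beta}$. This is the symmetric equilibrium when producers are confined to the genre $p^*$. It has $B=N$, zero profit, and welfare
\[
\Wsg:=e^{-(1-1/P)/\beta}\,\OPT(1,N).
\]
By \cite[Theorem 1, Lemmas 3 and 7, Corollary 6]{JGS23}, the unrestricted game has a symmetric equilibrium with a single genre if and only if
\begin{equation}\label{eq:single}
\frac1N\sum_{i=1}^N\Big(\frac{\ip{u_i}{d}}{\ip{u_i}{p^*}}\Big)^\beta\le1\qquad\text{for every unit vector }d\in\bR^D_{\ge0},
\end{equation}
and $\mu^*$ is then such an equilibrium. This condition holds exactly when $\beta\le\beta^*$, for a threshold $\beta^*$ that does not depend on $P$.

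The gap between $\Wsg$ and $\OPT(1,N)$ reflects duplicated effort. The next lemma shows that independent and identical producers cannot avoid it.

\begin{lemma}\label{lem:max}
If $Z_1,\dots,Z_P\ge0$ are i.i.d.\ with finite mean, then $\E\log\max_jZ_j\le\log(P\,\E Z_1)-(1-1/P)$.
\end{lemma}

Taking $Z_j=\|p_j\|^\beta$ shows that every i.i.d.\ outcome with one genre and $B\le N$ has $W\le\Wsg$. We therefore use $\Wsg$ as the benchmark for a market without specialization.

\subsection{Model discussion}

Multiplying a user vector by a positive constant does not change the game. Ratios of Nash social welfare share this invariance, while sums of values do not. For example, take the $\ell_1$ norm and $\beta=1$, with $N-1$ users at $e_1$ and one user at $He_2$. The equilibrium $\mu^*$ gives the last user at most $H$, and a planner could give that user $NH$. Letting $H\to\infty$ shows that no constant-factor guarantee is possible for the sum of values.

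\section{How well does competition serve users?}\label{sec:welfare}

\subsection{A welfare theorem for arbitrary markets}

\begin{theorem}\label{thm:main}
In any market, every correlated equilibrium with expenditure $B$ satisfies
\[
e^{-1}(3\beta P)^{-1/P}\,\OPT(P,B)\le W\le\OPT(P,B).
\]
More generally, for every integer $2\le m\le P$ and every group $C$ with $|C|\ge\frac mPN$,
\[
W_C\ge e^{-1}(3\beta m)^{-1/m}\,\OPT_C\big(m,\tfrac mPB\big).
\]
\end{theorem}

The second statement concerns a group that leaves the platform with a proportional share of the producers and of their spending, and directs them entirely to its own tastes. If the group is large enough to claim many producers, it gains little more than a factor of $e$, however different its tastes are from those of other users.

The first statement links the two sides of the market. By \eqref{eq:accounting}, it says that
\[
W\asymp(1-\Pi/N)^{1/\beta}\cdot\OPT(P,N)
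\]
up to a factor $e(3\beta P)^{1/P}$. The first term depends only on the share of revenue that producers keep, and the second does not depend on the equilibrium. The proof also gives a guarantee against a planner who spends all of the revenue.

\begin{corollary}\label{cor:full}
Every correlated equilibrium satisfies $W\ge e^{-4}\beta^{-1/P}\,\OPT(P,N)$.
\end{corollary}

\paragraph{Proof techniques for Theorem~\ref{thm:main}.}
Fix a menu and a group $C$ with $T_i>0$ for $i\in C$. Define
\[
X_i:=\min\Big(1,\frac{M_i}{T_i}\Big),\qquad L(\lambda):=\frac1{|C|}\sum_{i\in C}\Prob[M_i<\lambda T_i].
\]
We want to show that the $X_i$ are rarely small. The starting point is that poorly served users are an opportunity for every producer.

\begin{lemma}\label{lem:entry}
In a coarse correlated equilibrium, every good $q$ satisfies
\[
\sum_{i=1}^N\Prob\big[M_i<\ip{u_i}{q}\big]\le\|q\|^\beta+\min_j\pi_j\le\|q\|^\beta+\frac\Pi P.
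\]
\end{lemma}

One good from a menu of $P$ goods serves about $N/P$ users, and $\Pi/P$ can be almost as large as that. Applying Lemma~\ref{lem:entry} to the planner's goods one at a time therefore says very little. We apply it to a random convex combination of them.

\begin{lemma}\label{lem:blend}
In a coarse correlated equilibrium, every menu of $m\ge2$ goods satisfies
\[
\sum_{i\in C}\E\big[1-X_i^{1/(m-1)}\big]\le\frac\Pi P+\frac1m\sum_{l=1}^m\|q_l\|^\beta.
\]
\end{lemma}

If the menu costs $\frac mPB$, the right-hand side is exactly $N/P$. For $m=P$ and $C=[N]$, we obtain
\begin{equation}\label{eq:cce}
\Big(\frac1N\sum_i\E X_i^{1/(P-1)}\Big)^{P-1}\ge\Big(1-\frac1P\Big)^{P-1}>\frac1e.
\end{equation}
This is already a $1/e$ guarantee for a power mean of the ratios $X_i$. It holds for coarse correlated equilibria, the solution concept associated with no-regret learning, and it uses only the convexity of the cost. To pass to the geometric mean, we must exclude a few users having extremely small values. For this we let each producer add a small multiple of the menu to the good it was going to make.

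\begin{lemma}\label{lem:tail}
Let $2\le m\le P$ and $|C|\ge\frac mPN$. In a correlated equilibrium, every menu of $m$ goods with cost at most $\frac mPN$ satisfies
\[
\int_0^{1/(2\beta m)}L(\lambda)\,\frac{d\lambda}\lambda\le\frac{1.2}m.
\]
\end{lemma}

\subsection{Tightness and optimality among platform policies}

\begin{theorem}\label{thm:tight}
\begin{enumerate}
\item[(a)] For every $P\ge2$ and $\beta\ge1$, the market with users $e_1,\dots,e_P\in\bR^P$ and the $\ell_1$ norm has a symmetric equilibrium with $W=e^{-(1-1/P)}\OPT(P,B)$. Moreover, every i.i.d.\ outcome in this market satisfies $W\le e^{-(1-1/P)}\OPT(P,B)$, where $B$ is its expenditure.
\item[(b)] For $P=2$ and $\beta\to\infty$, there are markets with two populations of users and symmetric equilibria in which $W=O\big(\sqrt{(\log\beta)/\beta}\big)\cdot\OPT(1,B)$ and $\Pi/N\to1$.
\end{enumerate}
\end{theorem}

Part (a) shows that the worst-case ratio in Theorem~\ref{thm:main} tends to exactly $1/e$ for each $\beta$. It also applies beyond the rule that we study. Under any recommendation or payment rule, a symmetric equilibrium is an i.i.d.\ outcome, and no user receives more than their best good. Showing users their favorite content and paying for exposure therefore has the best possible worst-case ratio at symmetric equilibria as $P\to\infty$. Part (b) shows that the dependence on $\beta$ is tight for two producers, up to a logarithmic factor. In that example, producers compete so hard for a narrow majority that they neglect the minority.

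\section{When do producers stop making a profit?}\label{sec:saturation}

\subsection{Saturation with finitely many producers}

Call a good \emph{efficient} if no good of smaller norm gives every user at least as much value. Best responses are efficient. Let $\|u\|_*:=\max\{\ip up:p\in\bR^D_{\ge0},\ \|p\|\le1\}$, and define the \emph{alignment} of the market as
\[
\delta:=\inf\Big\{\frac{\ip{u_i}{p}}{\|u_i\|_*}\ :\ i\in[N],\ p\text{ efficient},\ \|p\|=1\Big\}\in[0,1].
\]
For any norm, $\delta>0$ when the user vectors have positive coordinates. For the Euclidean norm, $\delta$ is the smallest cosine between two users (Appendix~\ref{app:saturation}).

\begin{theorem}\label{thm:saturation}
Suppose that $\delta>0$ and that the users point in $n$ distinct directions. In every Nash equilibrium, the number of producers with positive profit is at most
\[
P_0:=\min\Big\{2\delta^{-4\beta},\ (n+2)\big(1+4\beta\log(1/\delta)\big)\Big\}.
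\]
In particular, if $P>P_0$, then every symmetric equilibrium has zero profit.
\end{theorem}

Specialization alone is thus not enough to sustain profit. Consider two equal populations at an angle $\theta^*<\pi/2$ with the Euclidean norm. By \cite[Corollary 4]{JGS23}, all symmetric equilibria are specialized when $\beta>2/(1-\cos\theta^*)$. By Theorem~\ref{thm:saturation}, all of them have zero profit when $P>4+16\beta\log(1/\cos\theta^*)$. The next result shows that both terms of $P_0$ have the right form and that the assumption on $\delta$ is needed.

\begin{proposition}\label{prop:lower}
Consider the Euclidean norm.
\begin{enumerate}
\item[(a)] For $2\le n\le e^{\beta/20}$, there is a market with $n$ users and $\delta=1/2$ in which every symmetric equilibrium with $P\le n\beta/30$ has positive profit.
\item[(b)] For two users $e_1,e_2\in\bR^2$ and $\beta>2$, every symmetric equilibrium has positive profit, for every $P$.
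\end{enumerate}
\end{proposition}

At $\delta=1/2$, part (a) matches the second term of $P_0$ up to a constant factor. Taking $n=\lfloor e^{\beta/20}\rfloor$ shows that any bound independent of $n$ must be exponential in $\beta$.

\subsection{User welfare in saturated and large markets}

\begin{theorem}\label{thm:saturated}
\begin{enumerate}
\item[(a)] Consider a coarse correlated equilibrium in which some producer has zero profit, such as any Nash equilibrium with $\delta>0$ and $P>P_0$. For every group $C$ and every menu of cost at most $|C|$, we have $L(\lambda)\le\lambda^\beta$ for all $\lambda>0$. Consequently,
\[
W_C\ge e^{-1/\beta}\,\OPT_C(\infty,|C|).
\]
\item[(b)] In any market, every correlated equilibrium satisfies $W\ge e^{-1/\beta}(7\beta P)^{-m/P}\,\OPT(m,N)$ for every integer $1\le m\le P$.
\end{enumerate}
\end{theorem}

Part (a) applies to every group, including a single user, and compares the equilibrium with the best use of all the revenue that the group generates. Part (b) with $m=N$ shows that every fixed market, even one with $\delta=0$, approaches the guarantee $e^{-1/\beta}\OPT(\infty,N)$ as $P\to\infty$. This constant is tight: with identical users, the equilibrium $\mu^*$ has $W=e^{-(1-1/P)/\beta}\OPT(\infty,N)$. The smaller constant $1/e$ of Theorem~\ref{thm:main} arises when the number of distinct tastes grows along with the number of producers.

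\section{Impact of specialization on users and producers}\label{sec:impact}

\subsection{The market specializes at the efficient threshold}

Consider a planner who chooses one mixed strategy for all producers, subject to $B\le N$. This planner controls incentives completely, but cannot assign different roles to different producers.

\begin{theorem}\label{thm:threshold}
Fix any market and any $P\ge2$.
\begin{enumerate}
\item[(a)] If a single-genre equilibrium exists, then every i.i.d.\ outcome with $B\le N$ has $W\le\Wsg$. The equilibrium $\mu^*$ is thus optimal for the planner.
\item[(b)] If no single-genre equilibrium exists, then some i.i.d.\ outcome with $B=N$ has $W>\Wsg$. The planner thus strictly prefers to use more than one genre.
\end{enumerate}
\end{theorem}

The reason is that, starting from $\mu^*$, a low-quality good in a new genre raises welfare net of its cost exactly when it is profitable. Both happen when \eqref{eq:single} fails for that genre.

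\subsection{Who benefits from specialization?}

Let $V:=\OPT(\infty,N)/\OPT(1,N)\ge1$ be the planner's gain from variety. It can be large: for $N$ orthogonal users and the Euclidean norm, $V\ge N^{1/2-1/\beta}$. Combining Theorem~\ref{thm:saturation}, Theorem~\ref{thm:saturated}(a), and \eqref{eq:upper} gives the following.

\begin{corollary}\label{cor:gains}
If $\delta>0$ and $P>P_0$, then every Nash equilibrium satisfies
\[
e^{-1/(\beta P)}\,V\le\frac W{\Wsg}\le e^{1/\beta}\,V.
\]
If the equilibrium is symmetric, producers earn zero, as they do without specialization.
\end{corollary}

In a saturated market, allowing specialization costs users at most the factor $e^{1/(\beta P)}$, and it benefits them by roughly $V$. Theorem~\ref{thm:tight}(b) shows that the conclusion can reverse when there are few producers. There $W/\Wsg=O(\sqrt{(\log\beta)/\beta})$, while the producers' share of revenue rises from zero to almost one.

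For linearly independent populations, including the two-population markets of \cite{JGS23}, the benefit to users in a large market is strict everywhere above the threshold.

\begin{proposition}\label{prop:strict}
Suppose that the norm is Euclidean, that the distinct user directions are linearly independent, and that $\beta>\beta^*$. Then there are $\epsilon>0$ and $P_1$ such that every correlated equilibrium with $P\ge P_1$ has $W\ge(1+\epsilon)\Wsg$.
\end{proposition}

\section{Discussion and Future Directions}

We have shown that competition for recommendations is approximately efficient for users in every market with $P\ge\log\beta$, that profits disappear at a finite size in generic markets, and that specialization begins at the efficient threshold. In this model, the worst-case loss of $1/e$ comes from the lack of coordination among producers. A platform that wants a better guarantee has to break the symmetry between them, for example by directing them to different audiences.

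Some quantitative questions remain. We do not know the exact dependence on $\beta$ in Theorem~\ref{thm:main} for fixed $P\ge3$, or whether Proposition~\ref{prop:strict} holds for linearly dependent users. Our bounds for coarse correlated equilibria with positive profits concern the power mean in \eqref{eq:cce} rather than the geometric mean.

Our arguments also rely on all producers having the same costs, since any producer must be able to imitate the planner. It would be interesting to identify the right benchmark when producers have different skills, and to determine how much of the guarantee survives when the platform estimates user preferences imperfectly.

\begin{thebibliography}{YLNWX23}
\small
\bibitem[BEJ21]{BEJ21} E. Boix-Adser\`a, B. L. Edelman, and S. Jayanti. The multiplayer Colonel Blotto game. \emph{Games and Economic Behavior}, 2021. arXiv:2002.05240.
\bibitem[BGM17]{BGM17} S. Br\^anzei, V. Gkatzelis, and R. Mehta. Nash social welfare approximation for strategic agents. In \emph{EC}, 2017.
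\bibitem[BGRT19]{BGRT19} O. Ben-Porat, G. Goren, I. Rosenberg, and M. Tennenholtz. From recommendation systems to facility location games. In \emph{AAAI}, 2019.
\bibitem[BKV96]{BKV96} M. R. Baye, D. Kovenock, and C. G. de Vries. The all-pay auction with complete information. \emph{Economic Theory}, 1996.
\bibitem[BT18]{BT18} O. Ben-Porat and M. Tennenholtz. A game-theoretic approach to recommendation systems with strategic content providers. In \emph{NeurIPS}, 2018.
\bibitem[CJMW20]{CJMW20} Y. Cheng, Z. Jiang, K. Munagala, and K. Wang. Group fairness in committee selection. \emph{ACM Transactions on Economics and Computation}, 2020. arXiv:1905.04438.
\bibitem[FGM16]{FGM16} B. Fain, A. Goel, and K. Munagala. The core of the participatory budgeting problem. In \emph{WINE}, 2016.
\bibitem[GHS26]{GHS26} N. Golrezaei, M. Hajiaghayi, and S. Shin. Optimal contest beyond convexity. arXiv:2604.04844, 2026.
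\bibitem[HJJS23]{HJJS23} X. Hu, M. Jagadeesan, M. I. Jordan, and J. Steinhardt. Incentivizing high-quality content in online recommender systems. arXiv:2306.07479, 2023.
\bibitem[HKJ+23]{HKJKD23} J. Hron, K. Krauth, M. I. Jordan, N. Kilbertus, and S. Dean. Modeling content creator incentives on algorithm-curated platforms. In \emph{ICLR}, 2023.
\bibitem[JGS23]{JGS23} M. Jagadeesan, N. Garg, and J. Steinhardt. Supply-side equilibria in recommender systems. In \emph{NeurIPS}, 2023. arXiv:2206.13489.
\bibitem[Mye93]{M93} R. B. Myerson. Incentives to cultivate favored minorities under alternative electoral systems. \emph{American Political Science Review}, 1993.
\bibitem[Rou15]{R15} T. Roughgarden. Intrinsic robustness of the price of anarchy. \emph{Journal of the ACM}, 2015.
\bibitem[ST13]{ST13} V. Syrgkanis and \'E. Tardos. Composable and efficient mechanisms. In \emph{STOC}, 2013.
\bibitem[YLN+23]{YLNWX23} F. Yao, C. Li, D. Nekipelov, H. Wang, and H. Xu. How bad is top-$K$ recommendation under competing content creators? In \emph{ICML}, 2023. arXiv:2302.01971.
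\bibitem[YLS+23]{YLS23} F. Yao, C. Li, K. A. Sankararaman, Y. Liao, Y. Zhu, Q. Wang, H. Wang, and H. Xu. Rethinking incentives in recommender systems: Are monotone rewards always beneficial? In \emph{NeurIPS}, 2023. arXiv:2306.07893.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $Q$ be the quantile function of $Z_1$. The maximum is distributed as $Q(S)$, where $S$ has density $Ps^{P-1}$ on $[0,1]$. We have $\E\log S=-1/P$ and $\E[Q(S)/S^{P-1}]=P\int_0^1Q(s)\,ds=P\,\E Z_1$. By Jensen's inequality,
\[
\E\log Q(S)=\E\log\frac{Q(S)}{S^{P-1}}+(P-1)\,\E\log S\le\log(P\,\E Z_1)-\frac{P-1}P.\qedhere
\]
\end{proof}

We will also need the following fact about ties.

\begin{lemma}\label{lem:ties}
In a correlated equilibrium, almost surely each $M_i$ is attained by only one producer.
\end{lemma}

\begin{proof}
Suppose that producer $j$ ties for first place for user $i$ with probability $\alpha>0$. Let $j$ replace $p_j$ by $p_j+\epsilon(1,\dots,1)$. Its chance of winning any user does not decrease, and on the tie event its chance of winning $i$ rises by at least $1/2$. Its expected revenue thus rises by at least $\alpha/2$ for every $\epsilon>0$. The change in expected cost tends to $0$ with $\epsilon$, by dominated convergence. This contradicts equilibrium.
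\end{proof}

In particular $B>0$ in every correlated equilibrium, so the optimal menus below have $T_i>0$ on the relevant group.

\section{Proofs for Section~\ref{sec:welfare}}

\subsection{Proofs of Lemmas~\ref{lem:entry}--\ref{lem:tail}}

\begin{proof}[Proof of Lemma~\ref{lem:entry}]
If producer $j$ switches to $q$, it wins user $i$ whenever $\ip{u_i}q>M_i$, because $M_i$ is at least the value of every rival good. Hence $\pi_j\ge\sum_i\Prob[M_i<\ip{u_i}q]-\|q\|^\beta$ for every $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blend}]
Let $(\Lambda_1,\dots,\Lambda_m)$ be independent of the outcome and Dirichlet distributed with all parameters equal to $1/(m-1)$. The weights sum to $1$. Each has mean $1/m$ and distribution $\mathrm{Beta}(1/(m-1),1)$, so $\Prob[\Lambda_l\le x]=x^{1/(m-1)}$ on $[0,1]$.

Let $q=\sum_l\Lambda_lq_l$. By convexity, $\E\|q\|^\beta\le\frac1m\sum_l\|q_l\|^\beta$. If $q_l$ is the favorite good of user $i$ on the menu, then $\ip{u_i}q\ge\Lambda_lT_i$, since all vectors are nonnegative. Therefore
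\[
\Prob\big[M_i<\ip{u_i}q\big]\ge\Prob[\Lambda_l>M_i/T_i]=\E\big[1-X_i^{1/(m-1)}\big].
\]
Apply Lemma~\ref{lem:entry} to each realization of $q$, take expectations, and discard the users outside $C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Fix $\lambda>0$ and let $q=\lambda\sum_lq_l$. Then $\ip{u_i}q\ge\lambda T_i$ for every $i$, and
\[
\|q\|\le\lambda m\Big(\frac1m\sum_l\|q_l\|^\beta\Big)^{1/\beta}\le\lambda m\,(N/P)^{1/\beta}.
\]
For each $j$, consider the unilateral deviation from $p_j$ to $p_j+q$. It does not decrease $j$'s chance of winning any user. Let $w_{ij}$ be the chance that $j$ wins user $i$ given the original goods. On the event $M_i<\lambda T_i$, the deviation wins $i$ with certainty, which is a gain of $1-w_{ij}$. Since $\sum_j(1-w_{ij})=P-1$, summing the $P$ equilibrium conditions gives
\[
(P-1)\,|C|\,L(\lambda)\le\sum_j\E\|p_j+q\|^\beta-B\le\big(B^{1/\beta}+P^{1/\beta}\|q\|\big)^\beta-B,
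\]
where the last step is Minkowski's inequality. The right-hand side is nondecreasing in $B$, and $B\le N$. It is therefore at most $N((1+\lambda m)^\beta-1)\le N(e^{\beta m\lambda}-1)$. Using $|C|\ge mN/P$ and $P/(P-1)\le2$, we obtain $L(\lambda)\le\frac2m(e^{\beta m\lambda}-1)$. The lemma follows from $\int_0^{1/2}(e^x-1)\,dx/x<0.6$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:full}}

Let $2\le m\le P$ and $|C|\ge mN/P$. Fix $0<b\le N/P$ and $\gamma\ge1$ with $\Pi+Pb\le\gamma N$. We claim that every correlated equilibrium satisfies
\begin{equation}\label{eq:master}
\log\frac{\OPT_C(m,mb)}{W_C}\le\gamma\Big(1+\frac{\log(3\beta m)}m\Big).
\end{equation}

Take a menu that attains $\OPT_C(m,mb)$. Put $Y_i=-\log X_i\in[0,\infty]$ and $y_0=\log(2\beta m)$. The left-hand side of \eqref{eq:master} is at most the average of $\E Y_i$ over $i\in C$. We split $Y_i=\min(Y_i,y_0)+(Y_i-y_0)_+$.

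For the first part, the inequality $1-e^{-x}\ge x/(1+x)$ with $x=y/(m-1)$ gives $y\le(m-1+y)(1-e^{-y/(m-1)})$ for $y\ge0$. Taking $y=\min(Y_i,y_0)$ yields
\[
\min(Y_i,y_0)\le(m-1+y_0)\big(1-X_i^{1/(m-1)}\big).
\]
By Lemma~\ref{lem:blend}, the average of $\E[1-X_i^{1/(m-1)}]$ over $C$ is at most $(\Pi/P+b)/|C|\le\gamma/m$.

For the second part, $\E(Y_i-y_0)_+=\int_0^{e^{-y_0}}\Prob[X_i<\lambda]\,d\lambda/\lambda$. By Lemma~\ref{lem:tail}, its average over $C$ is at most $1.2/m$. Adding the two parts gives
\[
\frac1{|C|}\sum_{i\in C}\E Y_i\le\gamma\cdot\frac{m-1+\log(2\beta m)+1.2}m.
\]
Since $2e^{0.2}<3$, this proves \eqref{eq:master}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b=B/P$ in \eqref{eq:master}. By \eqref{eq:accounting}, we may take $\gamma=1$. This proves the bound for groups. The case $m=P$ and $C=[N]$, together with \eqref{eq:upper}, gives the first statement.
\end{proof}

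\begin{proof}[Proof of Corollary~\ref{cor:full}]
Take $m=P$, $C=[N]$, $b=N/(\beta P)$, and $\gamma=1+1/\beta$. Since $\OPT(P,N)=\beta^{1/\beta}\OPT(P,N/\beta)$ and $\log(3P)/P<0.9$ for $P\ge2$, inequality \eqref{eq:master} gives
\[
\log\frac{\OPT(P,N)}W\le\frac{\log\beta}\beta+\Big(1+\frac1\beta\Big)\Big(1.9+\frac{\log\beta}P\Big)\le\frac{\log\beta}P+1.9+\frac{1.9+1.5\log\beta}\beta.
\]
The last fraction is at most $1.9$, because $\log\beta\le\beta-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}

\paragraph{Part (a).}
For any menu of $P$ goods with cost at most $B$, we have $\sum_iT_i\le\sum_l\|q_l\|_1\le P(B/P)^{1/\beta}$. The menu $q_l=(B/P)^{1/\beta}e_l$ attains this bound with equal $T_i$. Hence $\OPT(P,B)=(B/P)^{1/\beta}$.

Consider an i.i.d.\ outcome, and let $p$ be one producer's good. Lemma~\ref{lem:max} applied to each coordinate, followed by the AM--GM inequality, gives
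\[
W\le e^{-(1-1/P)}\cdot\frac1P\sum_iP\,\E\ip{e_i}p=e^{-(1-1/P)}\,\E\|p\|_1\le e^{-(1-1/P)}(B/P)^{1/\beta}.
\]

Now let $r=\beta^{-1/\beta}$, and let each producer independently play $r(\Lambda_1,\dots,\Lambda_P)$, with the Dirichlet weights of Lemma~\ref{lem:blend} for $m=P$. For each user, the best of $P-1$ rival values is uniform on $[0,r]$. A good $q$ thus earns
\[
\sum_i\min\big(1,\ip{e_i}q/r\big)-\|q\|_1^\beta\le\frac{\|q\|_1}r-\|q\|_1^\beta.
\]
The right-hand side is concave in $\|q\|_1$ and is maximized at $\|q\|_1=r$, since $\beta r^\beta=1$. Every good that is played attains this maximum, so the outcome is an equilibrium. It has $B=Pr^\beta$ and $\Prob[M_i\le z]=(z/r)^{P/(P-1)}$ on $[0,r]$. Hence $W=e^{-(1-1/P)}r$, as claimed.

\paragraph{Part (b).}
Place $h+1$ users at $e_1$ and $h\ge1$ users at $e_2$, and use the $\ell_1$ norm on $\bR^2$. Let $\kappa=h/(h+1)$, $\rho_1=(1-\kappa^\beta)^{-1/\beta}$, and $\rho_0=\kappa\rho_1$, so that $\rho_1^\beta-\rho_0^\beta=1$. Each producer independently draws $\rho$ with $\rho^\beta$ uniform on $[\rho_0^\beta,\rho_1^\beta]$, and plays
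\[
\big((h+1)(\rho-\rho_0),\ h(\rho_1-\rho)\big).
\]
This good has norm $\rho$. Its coordinates are atomless and range over $[0,\rho_1]$ and $[0,\rho_0]$.

To verify the equilibrium, it suffices to consider deviations $(x,y)\in[0,\rho_1]\times[0,\rho_0]$, since larger coordinates only add cost. Put $a=\rho_0+x/(h+1)$ and $a'=\rho_1-y/h$. The deviation wins the majority with probability $a^\beta-\rho_0^\beta$ and the minority with probability $\rho_1^\beta-(a')^\beta$. Its profit is
\[
\Big[(h+1)a^\beta-h(a')^\beta-(x+y)^\beta\Big]+h\rho_1^\beta-(h+1)\rho_0^\beta.
\]
We have $(h+1)a=ha'+(x+y)$, so the bracket is at most zero by convexity. It vanishes when $a=a'$, which holds for every good that is played. The outcome is therefore an equilibrium, with $B=\rho_0^\beta+\rho_1^\beta$.

The variable $(\rho/\rho_1)^\beta$ stochastically dominates the uniform distribution on $[0,1]$, so $\E\log(\rho_1/\rho)\le1/\beta$. Since $\rho_1-\rho\le\rho_1\log(\rho_1/\rho)$, a minority user has $\E M_i\le2h\rho_1/\beta$. A majority user has $M_i\le\rho_1$. The single good $B^{1/\beta}(\frac12,\frac12)$ shows that $\OPT(1,B)\ge\rho_1/2$. By Jensen's inequality,
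\[
W\le\rho_1\Big(\frac{2h}\beta\Big)^{h/(2h+1)}\le2\Big(\frac{2h}\beta\Big)^{1/2}\beta^{1/(4h+2)}\,\OPT(1,B).
\]
Take $h=\lceil\log\beta\rceil$. Then $\beta^{1/(4h+2)}\le e^{1/4}$, which gives the bound on $W$. Moreover $\kappa^\beta\le e^{-\beta/(h+1)}\to0$, so $B\to1$ while $N=2h+1\to\infty$. Hence $\Pi/N\to1$. \qed

\section{Proofs for Section~\ref{sec:saturation}}\label{app:saturation}

\paragraph{Alignment for the Euclidean norm.}
Normalize the users to unit length, and let $\delta_0=\min_{i,i'}\ip{u_i}{u_{i'}}$. The projection $p'$ of a good $p$ onto the cone generated by the users is nonnegative and satisfies $\ip{u_i}{p-p'}\le0$ for all $i$. It has smaller norm than $p$ unless $p'=p$. Thus an efficient good has the form $p=\sum_{i'}\alpha_{i'}u_{i'}$ with $\alpha\ge0$, and $\ip{u_i}p\ge\delta_0\sum_{i'}\alpha_{i'}\ge\delta_0\|p\|$. Each $u_{i'}$ is itself efficient by the Cauchy--Schwarz inequality, so $\delta=\delta_0$.

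\subsection{Proof of Theorem~\ref{thm:saturation}}

Rescale the users so that $\|u_i\|_*=1$. Almost surely every good is efficient, so
\begin{equation}\label{eq:sandwich}
\delta\|p_j\|\le\ip{u_i}{p_j}\le\|p_j\|\qquad\text{for all }i,j.
\end{equation}
Let $G_j(t)=\Prob[\|p_j\|\le t]$, $G=\prod_jG_j$, and $G_{-j}=\prod_{l\ne j}G_l$. Define
\[
r_j=\inf\{t:G_j(t)>0\},\qquad r=\max_jr_j,\qquad\psi_j=\pi_j+r_j^\beta,\qquad K=\delta^{-4\beta}.
\]
Almost every good played by $j$ has expected revenue at least $\psi_j$. Let $J=\{j:\pi_j>0\}$. Since $P_0\ge2$, we may assume that $|J|\ge2$.

\paragraph{Step 1: comparing revenue with quality.}
A maximizer $d$ of $\sum_i\ip{u_i}d$ over nonnegative unit vectors is efficient, so $\ip{u_i}d\ge\delta$ for all $i$. For $\epsilon>0$, the good $(t/\delta+\epsilon)d$ wins every user when all rival goods have norm at most $t$. Letting $\epsilon\downarrow0$ gives
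\begin{equation}\label{eq:above}
N\,G_{-j}(t)\le\pi_j+(t/\delta)^\beta\qquad\text{for all }j\text{ and }t\ge0.
\end{equation}
Conversely, by \eqref{eq:sandwich}, a good of norm at most $t$ can win a user only if all rival goods have norm at most $t/\delta$. For every $t>r_j$, producer $j$ has a best response with norm in $[r_j,t]$. By right-continuity,
\begin{equation}\label{eq:below}
\psi_j\le N\,G_{-j}(r_j/\delta).
\end{equation}
If $j\in J$, then $\psi_j>0$, so \eqref{eq:below} forces $r_l\le r_j/\delta$ for every $l$. Thus $r\le r_j/\delta$.

From now on, fix $t=r/\delta$ and $s=r/\delta^2$. For $j\in J$ we have $(s/\delta)^\beta\le Kr_j^\beta$, so \eqref{eq:above} and \eqref{eq:below} give
\begin{equation}\label{eq:ratio}
\psi_j\le N\,G_{-j}(t)\le N\,G_{-j}(s)\le K\psi_j.
\end{equation}
Applying this to two different members of $J$ shows that $G(t)>0$.

\paragraph{Step 2: conditioning on low quality.}
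Let $\tilde\Prob$ and $\tilde\E$ denote conditioning on the event $\mathcal E$ that all goods have norm at most $s$. The goods are still independent under $\tilde\Prob$. Fix any $j\in J$. Using $1-x\le-\log x$ for the producers other than $j$, and then \eqref{eq:ratio},
\begin{equation}\label{eq:few}
\sum_{l=1}^P\tilde\Prob\big[\|p_l\|>t\big]\le1+\log\frac{G_{-j}(s)}{G_{-j}(t)}\le1+\log K.
\end{equation}

Let $A$ be a measurable set of goods of norm at most $t$, and let $R_j$ be the realized revenue of producer $j$. Since $s=t/\delta$, the variable $R_j\mathbf 1[p_j\in A]$ vanishes almost surely outside $\mathcal E$. Hence, for $j\in J$,
\[
\tilde\E\big[R_j\mathbf 1[p_j\in A]\big]=\frac{\E[R_j\mathbf 1[p_j\in A]]}{G(s)}\ge\frac{\psi_j\,\Prob[p_j\in A]}{G_j(s)\,G_{-j}(s)}\ge\frac NK\,\tilde\Prob[p_j\in A],
\]
where the last step uses \eqref{eq:ratio}. Summing over $j\in J$ gives
\begin{equation}\label{eq:share}
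\sum_{j\in J}\tilde\Prob[p_j\in A]\le\frac KN\sum_{i=1}^N\tilde\Prob\big[\text{the good recommended to $i$ lies in }A\big].
\end{equation}

\paragraph{Step 3: the first bound.}
Let $A$ consist of all goods of norm at most $t$. The right-hand side of \eqref{eq:share} is at most $K$. Adding \eqref{eq:few} gives $|J|\le K+1+\log K\le2K$.

\paragraph{Step 4: the second bound.}
Let $\zeta_i=\inf\{z\ge0:\tilde\Prob[M_i\le z]\ge1/K\}$, so that $\tilde\Prob[M_i<\zeta_i]\le1/K\le\tilde\Prob[M_i\le\zeta_i]$. Take
\[
A=\big\{p:\ \|p\|\le t\text{ and }\ip{u_i}p<\zeta_i\text{ for all }i\big\}.
\]
If the good recommended to $i$ lies in $A$, then $M_i<\zeta_i$. So \eqref{eq:share} gives $\sum_{j\in J}\tilde\Prob[p_j\in A]\le1$.

It remains to count the goods outside $A$. By independence,
\[
\sum_l\tilde\Prob\big[\ip{u_i}{p_l}>\zeta_i\big]\le-\log\prod_l\tilde\Prob\big[\ip{u_i}{p_l}\le\zeta_i\big]=-\log\tilde\Prob[M_i\le\zeta_i]\le\log K.
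\]
At most one producer $l$ has $\tilde\Prob[\ip{u_i}{p_l}=\zeta_i]>0$. Otherwise, with positive probability two producers would give $i$ the value $\zeta_i$ and all others would give at most $\zeta_i$, contradicting Lemma~\ref{lem:ties}. Hence $\sum_l\tilde\Prob[\ip{u_i}{p_l}\ge\zeta_i]\le1+\log K$. Users with the same direction impose the same constraint on $A$, so there are only $n$ such constraints. Together with \eqref{eq:few}, this gives
\[
|J|\le\sum_{j\in J}\tilde\Prob[p_j\in A]+\sum_l\tilde\Prob[p_l\notin A]\le1+(n+1)(1+\log K)\le(n+2)(1+\log K).
\]
This proves $|J|\le P_0$. In a symmetric equilibrium $|J|$ is either $0$ or $P$, which gives the last statement. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

\paragraph{Part (a).}
Let $u_i=(e_0+e_i)/\sqrt2\in\bR^{n+1}$ for $i=1,\dots,n$, so that $\delta=1/2$. Put $z=0.9\,n^{1/\beta}$. A best response has norm at most $n^{1/\beta}$. Since $\|u_i+u_{i'}\|=\sqrt3<1.8$ for $i\ne i'$, it gives value at least $z$ to at most one user. In a symmetric equilibrium, some user $i$ therefore has $\Prob[\ip{u_i}{p_1}\ge z]\le1/n$. The good $zu_i$ earns at least
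\[
(1-1/n)^{P-1}-0.9^\beta n\ \ge\ 4^{-\beta/30}-0.9^\beta e^{\beta/20}\ >\ 0,
\]
where we used $(1-1/n)^n\ge1/4$ and $\frac1{30}\log4+\frac1{20}<\log\frac{10}9$.

\paragraph{Part (b).}
By Lemma~\ref{lem:ties}, both coordinates of a producer's good are atomless. Let $H_i$ be the distribution function of the best rival value for user $i$. If the profit were zero, the deviations $(x,0)$ and $(0,y)$ would give $H_1(x)\le x^\beta$ and $H_2(y)\le y^\beta$. Almost every good $(x,y)$ that is played has $x,y>0$. It would earn at most $x^\beta+y^\beta-(x^2+y^2)^{\beta/2}<0$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:saturated}}

Fix a menu of $m$ goods with cost at most $|C|$. Apply Lemma~\ref{lem:entry} to each good $\lambda q_l$, keep only the users in $C$ who are assigned to $q_l$ as their favorite, and sum over $l$. This gives
\begin{equation}\label{eq:shortfall}
L(\lambda)\le\lambda^\beta+\frac m{|C|}\min_j\pi_j.
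\end{equation}
If $T_i>0$ on $C$, we also have
\begin{equation}\label{eq:loss}
\frac1{|C|}\sum_{i\in C}\log T_i-\log W_C\le\frac1{|C|}\sum_{i\in C}\E[-\log X_i]=\int_0^1L(\lambda)\,\frac{d\lambda}\lambda.
\end{equation}
In part (a), the last term of \eqref{eq:shortfall} vanishes, so the integral in \eqref{eq:loss} is at most $1/\beta$.

In part (b), take $C=[N]$ and a menu that attains $\OPT(m,N)$. Then $L(\lambda)\le\lambda^\beta+m/P$. Pad the menu to $P$ goods with zeros, and apply Lemma~\ref{lem:tail} on $[0,1/(2\beta P)]$. For every $\eta\in[1/(2\beta P),1]$, we obtain
\begin{equation}\label{eq:uniform}
\int_0^\eta L(\lambda)\,\frac{d\lambda}\lambda\le\frac{1.2}P+\frac{\eta^\beta}\beta+\frac mP\log(2\beta P)\le\frac{\eta^\beta}\beta+\frac mP\log(7\beta P),
\end{equation}
since $2e^{1.2}<7$. Taking $\eta=1$ completes the proof. \qed

\section{Proofs for Section~\ref{sec:impact}}

\subsection{Proof of Theorem~\ref{thm:threshold}}

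\paragraph{Part (a).}
Let $p$ be one producer's good in an i.i.d.\ outcome, and let $Z_i=(\ip{u_i}p/\ip{u_i}{p^*})^\beta$. By \eqref{eq:single}, $\frac1N\sum_iZ_i\le\|p\|^\beta$. Lemma~\ref{lem:max} and the concavity of the logarithm give
\[
\beta\log\frac W{\OPT(1,1)}\le\frac1N\sum_i\log(P\,\E Z_i)-\Big(1-\frac1P\Big)\le\log B-\Big(1-\frac1P\Big).
\]
Since $B\le N$, this says that $W\le\Wsg$.

\paragraph{Part (b).}
Choose a unit vector $d$ that violates \eqref{eq:single}, and let $a_i=(\ip{u_i}d/\ip{u_i}{p^*})^\beta$ and $\bar a=\frac1N\sum_ia_i>1$. By perturbing $d$ slightly toward $p^*$, we may assume that every $a_i$ is positive. Choose $x>0$ with $xa_i\le1$ for all $i$. Let each producer independently play $(Nx)^{1/\beta}d$ with probability $\epsilon$, and otherwise draw from $\mu^*$. Write $W_\epsilon$ and $B_\epsilon=N(1-\epsilon+\epsilon Px)$ for the welfare and expenditure of this outcome.

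For one producer's good $p$, the variable $\ip{u_i}p^\beta/(N\ip{u_i}{p^*}^\beta)$ takes values in $[0,1]$ and has distribution function $F_{i,\epsilon}(t)=(1-\epsilon)t^{1/(P-1)}+\epsilon\mathbf 1[t\ge xa_i]$. Therefore
\[
\beta\log\frac{W_\epsilon}{\OPT(1,N)}=-\frac1N\sum_i\int_0^1F_{i,\epsilon}(t)^P\,\frac{dt}t.
\]
Since $xa_i>0$, the right-hand side is a polynomial in $\epsilon$ with finite coefficients. Its derivative at $0$ is
\[
-\frac PN\sum_i\int_0^1\Big(\mathbf 1[t\ge xa_i]-t^{1/(P-1)}\Big)\,dt=Px\bar a-1.
\]
Now multiply all goods by $(N/B_\epsilon)^{1/\beta}$, which makes the expenditure exactly $N$. This subtracts $\log(B_\epsilon/N)$ from $\beta\log W_\epsilon$, and that term has derivative $Px-1$ at $0$. The net derivative is $Px(\bar a-1)>0$. Since $W_0=\Wsg$, the rescaled outcome has welfare above $\Wsg$ for small $\epsilon>0$. \qed

\subsection{Proof of Proposition~\ref{prop:strict}}

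If the statement fails, there is a sequence of correlated equilibria with $P\to\infty$ and $\limsup W\le e^{-1/\beta}\OPT(1,N)$. We show that \eqref{eq:single} then holds, which contradicts $\beta>\beta^*$.

\paragraph{Step 1: passing to a limit.}
Take $C=[N]$ and the menu consisting of the single good $q^*=N^{1/\beta}p^*$, so that $T_i=\ip{u_i}{q^*}$. Pass to a subsequence along which each $X_i\in[0,1]$ converges in distribution to some $X_i^\infty$. Let $F_i(\lambda)=\Prob[X_i^\infty<\lambda]$ and $\bar F=\frac1N\sum_iF_i$. By Lemma~\ref{lem:entry} and the portmanteau theorem,
\begin{equation}\label{eq:limit}
\Phi(q):=\sum_iF_i\Big(\frac{\ip{u_i}q}{T_i}\Big)-\|q\|^\beta\le0\qquad\text{for all goods $q$ with }\ip{u_i}q\le T_i\text{ for every }i.
\end{equation}
Taking $q=\lambda q^*$ gives $\bar F(\lambda)\le\lambda^\beta$.

By \eqref{eq:loss} and the choice of the sequence, $\liminf\int_0^1L(\lambda)\,d\lambda/\lambda\ge1/\beta$. The functions $L$ converge to $\bar F$ almost everywhere on $(0,1)$. We apply bounded convergence on $[\eta,1]$ and \eqref{eq:uniform} with $m=1$ on $[0,\eta]$, and then let $\eta\downarrow0$. This gives $\int_0^1\bar F(\lambda)\,d\lambda/\lambda\ge1/\beta$. Hence $\bar F(\lambda)=\lambda^\beta$ almost everywhere, and by monotonicity on all of $[0,1)$. The $F_i$ are nondecreasing and their sum is Lipschitz, so each $F_i$ is Lipschitz on $[0,1)$, with $F_i(0)=0$.

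\paragraph{Step 2: first-order conditions.}
Let $g=\sum_iu_i/\ip{u_i}{p^*}$, a nonnegative vector. By optimality, $p^*$ maximizes $\ip gp$ over the nonnegative part of the unit ball, so $p^*=g/\|g\|$. Since $\ip g{p^*}=N$, we get $g=Np^*$. In particular, $p^*$ is a combination of the users with strictly positive coefficients. For $\lambda\in(0,1)$, all points in the span of the users that are close enough to $\lambda q^*$ thus satisfy the conditions in \eqref{eq:limit}.

For almost every $\lambda$, all of the $F_i$ are differentiable at $\lambda$. Since $\Phi(\lambda q^*)=0$, the point $\lambda q^*$ is a local maximum of $\Phi$ on the span of the users. The gradient of $\Phi$ at this point lies in that span, so it vanishes:
\[
\sum_iF_i'(\lambda)\,\frac{u_i}{T_i}=\beta\lambda^{\beta-1}N^{1-1/\beta}p^*=\beta\lambda^{\beta-1}\sum_i\frac{u_i}{T_i}.
\]
Users with the same direction have the same $F_i$ and the same $u_i/T_i$. Linear independence now gives $F_i'(\lambda)=\beta\lambda^{\beta-1}$, and so $F_i(\lambda)=\lambda^\beta$ on $[0,1)$ for every $i$. Applying \eqref{eq:limit} to a small positive multiple of an arbitrary nonnegative unit vector $d$ yields \eqref{eq:single}. \qed

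\end{document}
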